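% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1100

\def\s{\Cal S}
\def\A{\Cal A}
\def\L{\text{\bf L}}
\def\Z{\text{\bf Z}}

\topmatter
\title Controlled surgery with arbitrary local fundamental groups\endtitle

\abstract
The stable controlled surgery sequence is established in dimensions at
least 5 for stratified systems of fibrations, with no restriction on the
local fundamental groups or their $K$-theory. Structures are classified
up to controlled $h$-cobordism, and the stability thresholds are
independent of the dimension of the manifold. The main step shows that
for every control map the controlled $L$-groups of Ranicki and Yamasaki
are the surgery obstruction groups, up to a universal factor in size.
\endabstract
\endtopmatter

\document

Pedersen, Quinn and Ranicki \cite{PQR} showed that the controlled surgery
sequence used in \cite{BFMW} is exact at fixed small scales, provided the
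local fundamental groups are trivial. Ferry \cite{F} gave another proof.
For other local groups the picture has been incomplete. The bounded
surgery of \cite{FP} allows a constant group, and describes the limit as
the scale goes to 0. Ranicki and Yamasaki \cite{RY} defined controlled
$L$-groups for any control map, as candidates for the obstruction groups,
and Pedersen and Yamasaki \cite{PY} proved that these are stable for
stratified systems of fibrations. Yamasaki \cite{Y} suggested that they
should fit into a surgery sequence in dimensions $\ge5$. The lack of a
sequence for local groups that vary from stratum to stratum is still
noted in \cite{GHMP}.

Here we prove the sequence suggested by Yamasaki. The geometric half of
the argument needs no hypothesis on the control map, and loses only a
universal factor in size. Consequently the thresholds, which in
\cite{PQR} are chosen after the dimension is fixed, serve for all
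dimensions at once.

\proclaim{1. Theorem}
Let $p\:E\to B$ be a dominated control map, for instance a polyhedral
stratified system of fibrations over a finite polyhedron, or a fibration
over a compact metric ANR. There are $\epsilon_0>0$ and a positive
function $\omega$, depending only on $p$, for which the following holds.
Let $\epsilon\le\epsilon_0$, $\delta\le\omega(\epsilon)$ and
$\gamma\le\omega(\delta)$ be positive. Let $N$ be a compact oriented
manifold of any dimension $n\ge5$, and let $\phi\:N\to E$ be
$2$-connected with radius $\gamma$. Then there is an exact sequence
$$[N\times I,\partial;G/TOP]\to L^c_{n+1}(p)\to\s^h_{\epsilon,\delta}(N)
\to[N,\partial;G/TOP]\to L^c_n(p).$$
For polyhedral stratified systems one can take
$\omega(\epsilon)=\epsilon/\kappa$, with $\epsilon_0$ and $\kappa$
depending only on $B$.
\endproclaim

The theorem applies to all the manifolds $N\times I^j$ simultaneously, so
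the entire long surgery sequence is exact at a single scale.

\subhead 2. Definitions\endsubhead
\roster
\item Manifolds are topological. A homotopy has {\it radius\/}
$\epsilon$ if its tracks have diameter $\le\epsilon$ in $B$. An
{\it $\epsilon$-equivalence\/} $M\to X$ is a homotopy equivalence whose
homotopies have radius $\epsilon$, where $M$ is measured through $X$.

\item A map $f\:A\to X$ is {\it $j$-connected with radius\/} $\gamma$ if
it has the following lifting property. Let $(J,J_0)$ be a simplicial
pair, possibly infinite, of dimension $\le j$, and let $u\:J\to X$ and
$v\:J_0\to A$ satisfy $fv=u|J_0$. Then $v$ extends over $J$ so that $fv$
is homotopic to $u$ rel $J_0$ with radius $\gamma$. For a map to a
compact ANR $B$ the case $j=2$ is the $(\delta,1)$-connectedness of
\cite{PQR}, up to a change of scale. We keep this scale separate from
that of the structures.

\item A {\it $\delta$-structure\/} on $N$ is a $\delta$-equivalence
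$g\:M\to N$ of compact manifolds that restricts to a homeomorphism of
boundaries. An {\it $\epsilon$-$h$-cobordism\/} between two structures is
a cobordism rel boundary $W\to N\times I$ that is an
$\epsilon$-equivalence. The set $\s^h_{\epsilon,\delta}(N)$ consists of
$\delta$-structures modulo $\epsilon$-$h$-cobordism. The theorem includes
the transitivity of this relation. Exactness at the structure set means
that $L^c_{n+1}(p)$ acts on it, and that the orbits are the fibers of the
normal invariant.

\item Let $m\in\{4,5,6,7\}$ be congruent to $n$ mod 4. The group
$L^{\epsilon,\delta}_m(B;p,\Z)$ of \cite{RY} consists of $m$-dimensional
quadratic Poincar\'e complexes of radius $\delta$, modulo cobordisms of
radius $\epsilon$. Bases are points of $E$, and morphisms are integer
combinations of paths in $E$. We put
$$L_n(p;\epsilon)=L_m^{\epsilon,\epsilon}(B;p,\Z),\qquad
L^c_n(p)=\varprojlim_{\epsilon\to0}L_n(p;\epsilon).$$

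\item Polyhedral stratified systems of fibrations are as in
\cite{Q2, PY}; the base is a finite polyhedron in Euclidean space. A
morphism of control maps is a commutative square. A map $p\:E\to B$ to a
compact metric space is {\it dominated\/} if there are a polyhedral
stratified system $q$ and morphisms $p\to q\to p$ whose composite is
homotopic to the identity through morphisms. A Hurewicz fibration over a
compact ANR is dominated: pull it back to a finite polyhedron dominating
$B$, and lift the homotopy.
\endroster

When $B$ is a point the groups in (4) are Wall's groups $L^h_*$, so
$h$-cobordism is the appropriate relation in general. It can be replaced
by homeomorphism when the $K$-theory vanishes.

\proclaim{3. Corollary: homeomorphisms}
Suppose either that $p$ is the identity of a compact metric ANR $B$, of
finite or infinite dimension, or that $p$ is a polyhedral stratified
system with $\text{\rm Wh}(\pi\times\Z^j)=0$ for all $j\ge0$ and all
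fundamental groups $\pi$ of components of fibers. Then the sequence of
Theorem 1 is also exact when $(M,g)\sim(M',g')$ means that $g'h$ is
homotopic to $g$ rel boundary, with radius $\epsilon$, for some
homeomorphism $h\:M\to M'$. Here $\omega$ may depend on $n$ and need not
be linear. In the first case $L^c_n(p)=H_n(B;\L)$, where $\L$ is the
periodic quadratic $L$-spectrum of $\Z$.
\endproclaim

The dependence on $n$ in the corollary comes from the thin $h$-cobordism
theorem, and we have not removed it. Dimension 4, which \cite{PQR} covers
for trivial local groups, is not considered here.

\subhead 4. Outline\endsubhead

A {\it $\delta$-problem\/} over $X$ is a degree one normal map
$f\:(M,\partial M)\to(X,\partial X)$ of compact oriented manifolds such
that $\partial f$ is a $\delta$-equivalence. Normal cobordisms are rel
boundary, and are subject to no size condition. We write $O(\delta)$ for
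$\delta$ times a {\it universal\/} constant, independent of all spaces,
maps and dimensions. A normal cobordism between $\delta$-structures is an
$O(\delta)$-problem over $X\times I$, measured by projecting to $X$. Most
of the paper is devoted to the following statement.

\proclaim{5. Theorem: surgery with linear estimates}
Let $X$ be a compact oriented manifold of dimension $n\ge5$, and
$p\:X\to B$ any map to a metric space. Each $\delta$-problem $f$ over $X$
has an obstruction $\sigma_\delta(f)\in L_n(p;O(\delta))$ with the
following properties. In {\rm(1), (3)} and {\rm(4)} equality is
understood after relaxing to a radius $O(\delta)$.
\roster
\item Normally cobordant $\delta$-problems have equal obstructions. If
$f$ is a $\delta$-equivalence then $\sigma_\delta(f)=0$. If $f$ is a
$\delta'$-problem and $\delta'\le\delta$ then
$\sigma_{\delta'}(f)=\sigma_\delta(f)$.
\item If $\sigma_\delta(f)$ maps to $0$ in $L_n(p;\epsilon)$, with
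$\epsilon\ge\delta$, then $f$ is normally cobordant to an
$O(\epsilon)$-equivalence.
\item The obstructions of consecutive normal cobordisms between
$\delta$-structures add.
\item If $g$ is a $\delta$-structure on $X$, every element of
$L_{n+1}(p;\delta)$ is the obstruction of a normal cobordism from $g$ to
an $O(\delta)$-structure.
\endroster
\endproclaim

To avoid following constants we rescale and treat all problems at once,
as a single bounded problem. This is in the spirit of \cite{FP}, except
that the fundamental groupoid is now arbitrary. Homology takes values in
a variant of the modules of Anderson and Munkholm \cite{AM}, and Lemma 10
is a version of Quinn's eventual Hurewicz theorem \cite{Q1, \S5}. The
surgery follows Wall \cite{W}, with odd dimensions treated by Ranicki's
presentations \cite{R2}.

Independence of the dimension needs a further idea, since each step of an
induction over cells increases sizes. Long inductions occur in making a
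normal map highly connected, and in deducing a homotopy equivalence from
a homology equivalence. Lemma 13 carries out both in advance, at an
arbitrarily small scale in $X$ itself. This is possible even though
$\partial f$ is only a $\delta$-equivalence, because the mapping cylinder
of $\partial f$ can be adjoined to $M$. Only a constant number of steps,
near the middle dimension, remain to be done at scale $\delta$.

Theorem 5 is proved in \S\S6--18. In \S\S19--21 it is combined with the
algebraic stability theorem of \cite{PY} to give Theorem 1 and Corollary
3.

\subhead 6. Families\endsubhead

A {\it family\/} is an indexed collection of spaces or maps, each member
having its own control map. Constructions are made member by member and
the index is suppressed. {\it Bounded\/} means that one bound on size
serves for all members. Dimensions and degrees may vary with the index,
but a {\it constant\/} may not.

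Through \S17, $X$ is a family of compact oriented manifolds whose
dimensions $n\ge5$ are congruent mod 4. Other spaces map to $X$ and are
measured there. In these sections the words {\it equivalence,
$j$-connected, problem\/} and {\it structure\/} always include a bound on
the radius. Cells, handles and homotopies are always of bounded size.

Define an additive category $\A=\A(X)$ as follows. An object, or {\it
free module}, is a finite list of points in each member of $X$. A
morphism $F\to G$ assigns to each point of $F$ a finite integer
combination of paths from that point to points of $G$, all of bounded
diameter. Morphisms are identified if they agree after bounded homotopies
of paths and collection of terms. Reversing paths gives an involution,
with $F^*=F$ on objects. The projection $X\times I\to X$ induces an
equivalence of these categories.

A complex that vanishes in $L_n(p;r)$ bounds a single cobordism of radius
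$100r$ \cite{RY, 3.7}. Comparing definitions therefore gives:

\smallskip
\noindent$(*)$ {\it Elements of $L_n(\A)$ are represented by families of
quadratic Poincar\'e complexes of bounded radius. Such a family
represents $0$ exactly when, for some $r$, all its members vanish in
their groups $L_n(p;r)$.}
\smallskip

By \cite{R1} the groups $L_*(\A)$ are 4-periodic and have the usual
description by forms and formations, which we recall. For
$\theta\:F\to F^*$ put $T_k\theta=(-1)^k\theta^*$, and let $Q_k(F)$ be
the cokernel of $1-T_k$ on $\text{Hom}(F,F^*)$. Then $L_{2k}(\A)$
consists of classes of nonsingular forms $\theta\in Q_k(F)$. A form
represents 0 exactly when it becomes hyperbolic after adding a hyperbolic
form $H(G)=G\oplus G^*$. The group $L_{2k+1}(\A)$ consists of classes of
formations, that is, such forms with an ordered pair of lagrangians. A
formation is {\it trivial\/} if the lagrangians are complementary. It
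represents 0 exactly when, up to adding trivial formations, it is
isomorphic to a {\it boundary\/}
$$\bigl(H(V);\,V,\ \text{graph of }(1-T_k)\theta\bigr).$$

\proclaim{7. Proposition: bounded surgery}
A problem $f$ over $X$ has a normal cobordism invariant
$\sigma(f)\in L_n(\A)$, which vanishes if and only if $f$ is normally
cobordant to an equivalence. The invariants of consecutive normal
cobordisms between structures add. Every element of $L_{n+1}(\A)$ is the
invariant of a normal cobordism from a given structure to another one.
\endproclaim

\subhead 8. Homotopy\endsubhead

The compact spaces we use are built from manifolds and polyhedra by
finitely many gluings, so they are ANRs. A homotopy into an ANR extends
from a closed subset with an arbitrarily small increase of radius. Hence
equivalences have the two-out-of-three property, satisfy the gluing
lemma, and permit relative lifting up to homotopy. Indeed the usual
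proofs combine a fixed number of homotopies and involve no induction over
cells.

A compact manifold has a normal disk bundle whose total space is a finite
polyhedron \cite{KS, Essay III}, of dimension depending only on that of
the manifold. The projection is an $\eta$-equivalence for every $\eta$.
By simplicial approximation and mapping cylinders, each of our maps
$f\:A\to X$ therefore has a {\it model\/}: an equivalent inclusion
$J_0\subset J$ of finite simplicial complexes, with simplices of diameter
$<1$.

Write $\dim f\le b$ if $f$ extends to an equivalence $A'\to X$, where
$A'$ is obtained from $A$ in a constant number of steps, each attaching a
finite polyhedron of dimension $\le b$ along a subpolyhedron. By the
gluing lemma this property is unaffected by replacing $A$ with an
equivalent space. It gives a model with $\dim(J-J_0)\le b$.

Suppose that $Z$ is obtained by attaching cells to $A$, and that
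$\bar f\:Z\to X$ extends $f$. We use three rules.
\roster
\item"(a)" If the cells have dimension $\ge j$ and $f$ is $j$-connected,
so is $\bar f$.
\item"(b)" If the cells have dimension $>j$ and $\bar f$ is
$j$-connected, so is $f$.
\item"(c)" If the cells have dimension $<b$, then $\dim f\le b$ if and
only if $\dim\bar f\le b$.
\endroster
Rules (a) and (b) are general position, and the ``if'' in (c) is
immediate. For the converse let $u\:A'\to X$ be an equivalence showing
$\dim f\le b$. Choose $\rho\:Z\to A'$, the identity on $A$, with
$u\rho\simeq\bar f$ rel $A$. The mapping cylinder of $\rho$ rel $A$ maps
to $X$ by this homotopy, and deformation retracts to $A'$. It is obtained
from $Z$ by attaching first $A'$ and then the cylinders on the cells, so
$\dim\bar f\le b$.

Call $f$ {\it narrow\/} if $\dim f\le n/2+c$ for a constant $c$. Consider
a simultaneous surgery on spheres whose dimension is within a constant of
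$n/2$. By (c), if the trace or one of its ends is narrow, then all three
are.

\subhead 9. Homology\endsubhead

A {\it module\/} is a contravariant additive functor from $\A$ to abelian
groups. Modules form an abelian category, containing $\A$ as a full
subcategory of projective objects. The maps from a free module $F$ to a
module $P$ are the elements of $P(F)$.

For $x\in X$ let $U(x,r)$ be the component of $x$ in the set of points at
distance $<r$ from $x$. For $f\:A\to X$ and $U=U(x,r)$ let $A_U$ be the
pullback to $f^{-1}(U)$ of the universal cover of $(U,x)$. Put
$$H_j(A)(F)=\varinjlim_{r\to\infty}\ \prod_{x\in F}H_j(A_{U(x,r)}),$$
where the product runs over the points of $F$ in all members of the
family. A path from $x$ to $y$ of diameter $<s$ induces a local
homeomorphism $A_{U(y,r)}\to A_{U(x,r+s)}$, so $H_j(A)$ is a module.
Compactly supported cohomology is also covariant for local
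homeomorphisms, and gives modules $H^j(A)$ in the same way. The same
definitions apply to pairs, and $H_*(f)$, $H^*(f)$ refer to the mapping
cylinder rel $A$.

Products and direct limits are exact, so natural exact sequences and
isomorphisms pass to these modules. Bounded homotopies are absorbed by
increasing $r$, so equivalences induce isomorphisms.

Vanishing is automatically uniform. That is, if $H_j(f)=0$ then for each
$r$ there is $r'$ such that every class over any $U(x,r)$ dies over
$U(x,r')$. Otherwise choose, for each integer $l>r$, a point $x_l$ and a
class surviving to radius $l$. If infinitely many $x_l$ lie in one member
of $X$, then one of the classes survives forever, since that member has
finite diameter. If not, the $x_l$ form a free module. Either way we
obtain a nonzero element of $H_j(f)$.

The simplices of $J-J_0$ in a model, placed at their barycenters, form a
chain complex $C$ in $\A$. The sets $J_U$ are interleaved, as $r$ grows,
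with subcomplexes and with unions of open stars. Hence $H_*(f)$ and
$H^*(f)$ are the homology of $C$ and of its dual.

Suppose $f$ is $j$-connected. A simplicial approximation to the
deformation of the $j$-skeleton into $J_0$ gives a chain homotopy $\xi$
with $d\xi+\xi d=1$ in degrees $\le j$. One bound serves for $d$ and
$\xi$ in all degrees. Thus $H_l(f)=H^l(f)=0$ for $l\le j$, and
$H_{j+1}(f)$ is a quotient of the free module $C_{j+1}$.

\proclaim{10. Lemma: Hurewicz and Whitehead}
Let $f\:A\to X$ be $j$-connected, $j\ge2$, with mapping cylinder $Z$.
\roster
\item Each element of $H_{j+1}(f)(F)$ is represented, for some $r$, by
maps $(D^{j+1},S^j)\to(Z_{U(x,r)},A_{U(x,r)})$, $x\in F$. These are
unique up to homotopy after increasing $r$.
\item If $H_{j+1}(f)=0$ then $f$ is $(j+1)$-connected.
\item If $H_*(f)=0$ and $\dim f\le j+c$ for a constant $c$, then $f$ is
an equivalence.
\endroster
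\endproclaim

\demo{Proof}
Let $s$ be the radius of connectivity, $U=U(x,r)$ and $U'=U(x,r+s)$.
Attach a possibly infinite complex of dimension $\le j$ to $f^{-1}(U)$,
to get a map $A'\to U$ that is $j$-connected in the ordinary sense. By
hypothesis this complex deforms into $f^{-1}(U')$, rel $f^{-1}(U)$. So
$(Z_U,A_U)\to(Z_{U'},A_{U'})$ factors up to homotopy through the
universal cover of the pair $A'\to U$. This is a $j$-connected pair of
simply connected spaces, and the ordinary Hurewicz theorem for it gives
(1).

For (2), take a lifting problem of dimension $j+1$. Subdivide so that
simplices have diameter $<1$, and lift the $j$-skeleton. The remaining
simplices become cells of bounded size. They are null-homologous at a
uniform radius by \S9, so the factorization compresses them into $A$ at a
uniform radius.

For (3), apply (2) a constant number of times to make $f$
$(j+c)$-connected. Let $u\:A'\to X$ be an equivalence showing
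$\dim f\le j+c$. Lifting the attached polyhedra in turn gives a
retraction $\rho\:A'\to A$ with $f\rho\simeq u$. Then $\rho$ composed
with a homotopy inverse of $u$ is a homotopy inverse of $f$.
\qed\enddemo

\proclaim{11. Lemma: stably free homology}
Suppose $f$ is $j$-connected, $\dim f\le j+c$ for a constant $c$, and
$H^l(f)=0$ for $l>j+1$. Then $P=H_{j+1}(f)$ is stably free, the other
homology modules vanish, and $H^{j+1}(f)=P^*$.
\endproclaim

\demo{Proof}
Choose a model with $C_l=0$ for $l>j+c$. We construct a contraction from
the top down. Suppose $l>j+1$ and $d\xi+\xi d=1$ holds above degree $l$.
Then $1-d\xi\:C_l\to C_l$ is a cocycle, so it equals $\xi d$ for some
$\xi\:C_{l-1}\to C_l$. After a constant number of steps, and using \S9
below degree $j+1$, we have a contraction in every degree except $j+1$.

In degree $j+1$ the boundaries and the cycles are now direct summands.
So $C$ is the sum of $P$ and a complex $C'$ with a contraction $\xi$,
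bounded uniformly in all degrees. Replacing $\xi$ by $\xi d\xi$ makes
$\xi^2=0$. Then $d+\xi$ is its own inverse and exchanges the odd and even
parts of $C'$. It follows that
$$P\oplus\bigoplus_{l\equiv j\ (2)}C_l\ \cong
\bigoplus_{l\equiv j+1\ (2)}C_l.$$
Both sums are finite in each member of the family, so they are free
modules.
\qed\enddemo

\subhead 12. Surgery\endsubhead

For a degree one normal map $f\:(M,\partial M)\to(X,\partial X)$ put
$K_j(M)=H_{j+1}(f)$ and $K^j(M)=H^{j+1}(f)$. Let $M^+$ be the union of
$M$ and the mapping cylinder of $\partial f$, and $f^+\:M^+\to X$ the
natural extension. The relative kernels are
$K_j(M,\partial M)=H_{j+1}(f^+)$ and $K^j(M,\partial M)=H^{j+1}(f^+)$.

The maps $M_U\to X_U$ are proper and of degree one. Poincar\'e duality
for them is natural in $U$, so as in \cite{W, 2.2} it gives
$$K^j(M)\cong K_{n-j}(M,\partial M),\qquad
K^j(M,\partial M)\cong K_{n-j}(M).$$
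Likewise $K^j(W,M)\cong K_{n+1-j}(W,M')$ for a normal cobordism $W$
between problems $M$ and $M'$.

We use the ordinary general position, transversality and immersion theory
of topological manifolds \cite{KS, FQ}. A $j$-sphere in $f^{-1}(U)$ with
a null-homotopy in $U$, where $j\le n-2$, determines a regular homotopy
class of framed immersions in $f^{-1}(U)$. Any embedding in this class
can be used for surgery \cite{W, 1.1}. The handle maps into $U$, so
spheres and null-homotopies of bounded size give handles of bounded size.

\proclaim{13. Lemma: preparation}
Let $f$ be a family of degree one normal maps to $X$, with no condition
on $\partial f$, and let $k=[n/2]$. After surgeries in the interior, $f$
is $k$-connected and $\dim f^+\le n-k+1$.
\endproclaim

\demo{Proof}
First suppose that $n$ is constant. A degree one map is onto, hence
0-connected. Suppose $f$ is $j$-connected, $j<k$. Take a model and deform
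its $j$-skeleton into $M$. The $(j+1)$-simplices become $j$-spheres in
$M$ with null-homotopies in $X$. Since $2j<n$ these can be disjointly
embedded, and we do surgery on all of them. The $(j+1)$-skeleton of the
model now lifts to the trace rel $M$, so the trace is $(j+1)$-connected
over $X$. Its other end is too, by rule (b), since the dual handles have
index $n-j>j+1$. After $k$ steps $f$ is $k$-connected.

Put $b=n-k+1$. Duality gives $H^l(f^+)=0$ for $l>b$. Attach to $M^+$ the
$(b-1)$-skeleton of a model of $f^+$. The resulting map $g$ is
$(b-1)$-connected, and still has $H^l(g)=0$ for $l>b$. Since $n$ is
constant the models have bounded dimension, so Lemma 11 shows that
$H_b(g)$ is stably free and is the only homology. Wedge on
$(b-1)$-spheres to make it free, and attach $b$-cells representing a
basis. By Lemma 10 the result is an equivalence. Thus $\dim f^+\le b$,
using three attaching steps.

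Now let $n$ be arbitrary. Fix one member $f_i\:M_i\to X_i$, and a metric
$d$ on the manifold $X_i$. Apply the case just proved to copies of $f_i$
measured in $X_i$ by the metrics $d,2d,3d,\dots$. This shows that for
every $\eta>0$ both conclusions can be achieved for $f_i$ with
$d$-radius $\eta$, again with three attaching steps. The control map of
$X_i$ is uniformly continuous, so we can make the radius in the control
space less than 1. Doing this for each member separately proves the
lemma.
\qed\enddemo

Call a problem or normal cobordism of dimension $m$ {\it prepared\/} if
it is $[m/2]$-connected and narrow. For a problem, $M\subset M^+$ is an
equivalence. So {\it every problem is normally cobordant to a prepared
one}.

Next let $W$ be a normal cobordism between prepared problems $f$ and
$f'$. Then $W^+$ is equivalent to the union of $W$ with the mapping
cylinders of $f$ and $f'$. Since these maps are narrow, $W^+$ is obtained
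from $W$, up to equivalence, by a constant number of attachments of
dimension $\le n/2+c$. Hence $W$ is narrow if $W^+$ is. So {\it a normal
cobordism between prepared problems can be prepared by surgeries in its
interior}.

\subhead 14. Intersections\endsubhead

Let $M$ be a $k$-connected problem or normal cobordism of dimension
$2k\ge6$. By Lemma 10 and \S12, a map $a\:F\to K_k(M)$ is represented by
framed immersed $k$-spheres of bounded size, each tied by a path in $X$
to its point of $F$. In general position an intersection of two spheres
determines a signed path between the corresponding points. Summing over
the intersections of $a$ with another such map $a'$ gives a morphism
$\lambda(a,a')$ in $\A$. Summing over the double points of $a$, with the
two sheets ordered at each, gives $\mu(a)\in Q_k(F)$. We need three
facts.
\roster
\item These depend only on $a$ and $a'$. They satisfy
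$\lambda(a,a)=(1+T_k)\mu(a)$ and $\mu(a\theta)=\theta^*\mu(a)\theta$ for
any $\theta\:G\to F$. The pairing $\lambda$ is the one induced by
$K_k(M)\to K_k(M,\partial M)\cong K^k(M)$.
\item If $\mu(a)=0$ then $a$ is represented by disjoint framed
embeddings.
\item Let $W$ be a $k$-connected normal cobordism between $k$-connected
problems $M$ and $M'$. If $a\:F\to K_k(M)$ and $a'\:F\to K_k(M')$ agree
in $K_k(W)$, then $\mu(a)=\mu(a')$.
\endroster

The assertions in (1) can be checked one matrix entry at a time, using
intersection numbers off the diagonal and self-intersection numbers on
it. An entry involves only spheres and homotopies over one set $U(x,r)$,
with $r$ bounded. There it is the usual identity over $\Z[\pi_1U(x,r)]$,
\cite{W, 5.2}.

In (2) the double points can be paired so that the Whitney circles
contract in bounded subsets of $X$. By 2-connectedness they bound disks
of bounded size in $M$. Since $k\ge3$ the Whitney disks can all be made
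disjoint, with interiors missing the spheres. Doing the Whitney moves
simultaneously keeps the spheres bounded.

In (3), Lemma 10 gives bounded homotopies in $W$ between the spheres,
compatible with their null-homotopies in $X$. So the immersions extend to
framed immersions of $S^k\times I$. The double arcs pair off the double
points, as in the proof of \cite{W, 5.7}.

\subhead 15. Even dimensions\endsubhead

Let $n=2k$ and let $f$ be a prepared problem. Since $K_*(\partial M)=0$,
duality gives $K^j(M)=0$ for $j>k$. By Lemma 11, $K=K_k(M)$ is stably
free and is the only nonzero kernel, and $\lambda$ is nonsingular on it.

Given a free module $F$, form the boundary connected sum $R$ of
$M\times I$ with standard copies of $S^k\times D^{k+1}$, one over each
point of $F$. This is a normal cobordism from $M$ to a prepared problem
$M_F$ with kernel $K\oplus H(F)$. Here $F$ is spanned by the spheres
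$S^k\times*$ and $F^*$ by the spheres $*\times S^k$. So we may assume $K$
is free, and define $\sigma(f)=[K,\mu]$. An equivalence has $\sigma=0$.

{\it Invariance.} Let $W$ be a prepared normal cobordism between prepared
problems $M$ and $M'$. Choose a surjection $F\to K_k(W)$ and represent it
by disjoint framed embeddings of $S^k\times D^{k+1}$. Join these to a
collar of $M$ by tubes along disjoint bounded arcs. This splits $W$ as
$R\cup W_1$, with $R$ as above. The $I$-coordinate of the target is not
measured, so we can redefine it to make $W_1$ a normal cobordism from
$M_F$ to $M'$. Since $W$ is obtained from $W_1$ by attaching
$(k+1)$-handles, $W_1$ is prepared.

By excision $K_k(W_1,\partial W_1)$ is a quotient of $K_k(W)/F=0$. Hence
$K^j(W_1)=0$ for $j>k$, and Lemma 11 shows that $K_k(W_1)$ is stably free
and $K_{k+1}(W_1)=0$. We get an exact sequence
$$0\to K_{k+1}(W_1,\partial W_1)\to K_k(M_F)\oplus K_k(M')
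\to K_k(W_1)\to0,$$
whose two maps are adjoint under duality. By \S14(3) the difference of
the two quadratic forms vanishes on the first term. So this difference
has a stably free lagrangian, and after adding a hyperbolic form it has a
free one. Thus $M$ and $M'$ have the same invariant.

{\it Vanishing.} If $\sigma(f)=0$ then, after replacing $M$ by some
$M_F$, the form $K$ has a free lagrangian $G$. By \S14(2) we can do
surgery on a basis of $G$. Let $W$ be the trace and $M'$ its other end.
The kernels of $W$ and of $(W,M')$ are $K/G$ and $G^*$, both in degree
$k$. The map between them is induced by $\lambda$, so is an isomorphism.
Hence $K_*(M')=0$. Also $M'\to X$ is $(k-1)$-connected and narrow, so it
is an equivalence by Lemma 10.

\subhead 16. Odd dimensions\endsubhead

Let $n=2k+1$, $k\ge2$, and let $f$ be a prepared problem. Choose a
surjection $F\to K_k(M)$, and represent it by a system
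$\Sigma=\{\Sigma_x\}$ of disjoint framed embedded spheres. Let $W$ be the
trace of the surgeries on $\Sigma$, and $M'$ its other end. Then $M'$ is
prepared. So is $W$, by Lemma 10, since $K_k(W)=0$.

Duality and Lemma 11 show that $G=K_{k+1}(W)$ is stably free and is the
only nonzero kernel of $W$. There are natural maps
$$\alpha\:G\to K_{k+1}(W,M)=F,\qquad\beta\:G\to K_{k+1}(W,M')=F^*.$$
Adding small standard spheres to $\Sigma$ adds the same free module to
$G$ and $F$, and replaces $(\alpha,\beta)$ by
$(\alpha\oplus1,\beta\oplus0)$. So we may assume $G$ is free. Under
duality the Mayer--Vietoris sequence of $(W,M)$ and $(W,M')$ becomes
$$0@>>>G@>(\alpha,\beta)>>F\oplus F^*@>((-1)^k\beta^*,\ \alpha^*)>>
G^*@>>>0.$$
The composite $\alpha^*\beta$ is the intersection form of $W$. By \S14(1)
it lies in the image of $1+T_{k+1}=1-T_k$, so it vanishes in $Q_k(G)$.
Thus $G$ is a lagrangian of $H(F)$. Define $\sigma(f)$ to be the class of
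the formation
$$\Phi(\Sigma)=(H(F);F^*,G).$$
Adding standard spheres adds a trivial formation. For an equivalence we
may take $\Sigma$ empty.

{\it Invariance.} We first record an algebraic fact. Let
$(H;\Lambda,\Gamma)$ be a formation, and $\Delta$ a direct summand of
$\Lambda$ such that the pairing $\Gamma\to\Delta^*$ is onto. Choose
$\Delta'\subset\Gamma$ mapping isomorphically to $\Delta^*$. Then
$\Delta\oplus\Delta'$ is hyperbolic. Splitting it off expresses the
formation as the sum of a trivial one and the {\it reduction\/}
$$(\Delta^\perp/\Delta;\ \Lambda/\Delta,\ \Gamma\cap\Delta^\perp).$$

Now let $Z$ be a prepared normal cobordism between prepared problems
$M_0$ and $M_1$, with systems $\Sigma_0$, $\Sigma_1$ and traces $W_0$,
$W_1$. By Lemma 11, $V=K_{k+1}(Z)$ is stably free, and we make it free by
connected sums with $S^{k+1}\times S^{k+1}$. Put $Z'=W_0\cup Z\cup W_1$
and $V'=K_{k+1}(Z')$, and let $\lambda'$ be the intersection form on
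$V'$. Let $F,G,\alpha,\beta$ now refer to $W_0\sqcup W_1$, oriented as a
subset of $Z'$. The resulting formation represents, up to sign,
$[\Phi(\Sigma_1)]-[\Phi(\Sigma_0)]$.

The pairs $(Z',Z)$ and $(Z',W_0\sqcup W_1)$ give exact sequences
$$0\to V\to V'\to F\to0,\qquad 0\to G\to V'\to V^*\to0,$$
where $V'\to V^*$ is induced by $\lambda'$. In particular $V'$ is free,
and $F^*\subset V'{}^*$ is the annihilator of $V$. On $G$ the projection
to $F$ is $\alpha$, and $\lambda'\:G\to F^*$ is $\beta$. By \S14(1) the
graph of $\lambda'$ is a lagrangian, so we have a formation
$$(H(V');\ V\oplus F^*,\ \text{graph of }\lambda').$$
Its reduction by $\Delta=V$ is $(H(F);F^*,G)$. Its reduction by
$\Delta=F^*$ is the boundary $(H(V);V,\text{graph of }\lambda'|V)$. Hence
$[\Phi(\Sigma_0)]=[\Phi(\Sigma_1)]$. This proves both independence of
choices and cobordism invariance.

{\it Changing the spheres.} Let $\theta\:F\to F^*$ be given, written as a
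sum of signed paths. For each path, from $x$ to $y$ say, choose a bounded
arc in $M$ from $\Sigma_x$ to $\Sigma_y$ representing it. Make the arcs
disjoint, with interiors missing the spheres. Push a small disk of
$\Sigma_x$ along each arc and through $\Sigma_y$, with the prescribed
sign, as in \cite{W, 5.8}. This is a bounded regular homotopy from
$\Sigma$ to a new system $\Sigma'$, whose track in $M\times I$ has
self-intersection $\theta$.

The homotopy identifies the kernels of the two traces, compatibly with
$\alpha$. We claim that
$$\beta'=\beta+\bigl((1-T_k)\theta\bigr)\alpha.\tag{$**$}$$
Over a set $U(x,r)$, a class $g$ is represented by a chain $c$ in $M$,
completed by the combination $\alpha g$ of the cores of the handles. The
$y$-coordinate of $\beta g$ is the intersection number of this cycle with
a parallel copy of the $y$-th core, extended down through the collar
$M\times I$. This is the intersection number of $c$ with a parallel copy
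of $\Sigma_y$. To compute in the new trace, replace each core by the new
core together with the track of the regular homotopy. The chain $c$
contributes as before, and the tracks contribute
$((1+T_{k+1})\theta)\alpha g$. This proves $(**)$.

{\it Vanishing.} The lagrangians of a boundary have the common lagrangian
complement $V^*$. Those of the sum of two copies of a trivial formation
also have one, namely the graph of a hyperbolic $(-1)^{k+1}$-symmetric
form. So if $\sigma(f)=0$ we can add standard spheres until $F^*$ and $G$
have a common lagrangian complement.

A lagrangian complement of $F^*$ is the graph of $-(1-T_k)\theta$ for
some $\theta$. It is complementary to $G$ exactly when the right side of
$(**)$ is invertible. After changing the spheres we may therefore assume
that $\beta$ is an isomorphism. Then $K_*(M')=0$, and since $M'$ is
prepared it is an equivalence by Lemma 10.

\subhead 17. Sums and realization\endsubhead

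Let $Y$ and $Y'$ be consecutive normal cobordisms between structures,
meeting in $M$. Prepare each of them as a problem over $X\times I$. Their
union is then prepared. It is narrow because the two extensions to
equivalences can be glued along the equivalence $M\to X$. To solve a
lifting problem, cut the complex in two, compatibly with the given map to
$Y\cup Y'$; lift the intersection to $M$, and then the halves to $Y$ and
$Y'$.

Since $K_*(M)=0$, in even dimensions the kernel form of the union is the
orthogonal sum of the two forms. In odd dimensions use the union of
systems of spheres in $Y$ and $Y'$. Its trace is the union of the two
traces along $M\times I$, so the formations add. This proves additivity.

For realization let $M\to X$ be a structure. Suppose first that $n=2k+1$,
and let $(F,\theta)$ represent an element of $L_{2k+2}(\A)$. Start with
standard spheres indexed by $F$, so that $\alpha=1$ and $\beta=0$, and
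change them by $\theta$ as in \S16. By $(**)$ the new $\beta$ is
invertible, so the trace ends at a structure. The trace is prepared, and
its kernel has a basis of immersed spheres made from the standard disks,
the tracks and the cores. Their self-intersection is $\theta$, as
required.

Suppose next that $n=2k$, and let $(H(F);F^*,G)$ represent an element of
$L_{2k+1}(\A)$. Let $R$ be the cobordism of \S15 from $M$ to $M_F$, so
that $M_F$ has kernel $H(F)$. Let $R'$ be the trace of surgeries on the
lagrangian $G$. By \S15, $Y=R\cup R'$ ends at a structure. It is built
from $M$ by handles of index $k$ and $k+1$, so it is prepared.

The spheres $S^k\times0$ in $R$ generate $K_k(Y)$. Let $W$ be the trace
of surgeries on them, and $Y'$ its other end. The part of $W$ lying over
$R$ has zero kernel, so excision gives
$$\gather K_{k+1}(W)=K_{k+1}(R',M_F)=G,\\
K_{k+1}(W,Y)=K_k(R)=H(F)/F^*,\qquad K_{k+1}(W,Y')=H(F)/F.\endgather$$
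The last holds because the surgery replaces each $S^k\times D^{k+1}$ in
$R$ by $D^{k+1}\times S^k$. Under these identifications $\alpha$ and
$\beta$ are, up to sign, the two components of $G\subset H(F)$. The signs
depend only on $k$, and we compensate for them by changing the signs of
the components at the outset. Then $\sigma(Y)$ is the given element. This
completes the proof of Proposition 7.

\subhead 18. Estimates\endsubhead

We deduce Theorem 5. The invariant of Proposition 7 is natural under
reindexing a family and under decreasing its metrics, since the prepared
maps, bases and spheres that define it remain valid.

Only the pseudometric induced on $X$ matters. So, up to isomorphism, the
1-problems with dimension $\ge5$ in a given class mod 4 form a set.
Regard this set as one family. By $(*)$ its invariant is represented by
complexes of some radius $C$, and $C$ is a universal constant. For a
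$\delta$-problem $f$, divide the metric by $\delta$ and take the
corresponding complex. This defines $\sigma_\delta(f)\in L_n(p;C\delta)$.
By naturality these complexes represent the invariant of any family of
$\delta$-problems in which $\delta$ is bounded.

For (2), form the family of all triples $(f,\delta,\epsilon)$ satisfying
the hypothesis, with metrics divided by $\epsilon$. Its invariant is zero
by $(*)$, so it is normally cobordant to a family of equivalences with a
common radius. This radius is the universal constant in $O(\epsilon)$.

For (1), (3) and (4), form the family of all instances of the hypothesis,
with metrics divided by $\delta$. Proposition 7 gives the required
equality in $L_*(\A)$, and in (4) a cobordism to a structure of bounded
radius. By $(*)$ the equality holds for all members at one radius.
Rescaling proves Theorem 5.

\subhead 19. Stability\endsubhead

We return to $p\:E\to B$ and $\phi\:N\to E$. The category $\A$ and the
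statement $(*)$ make sense for families of arbitrary spaces. If a family
of maps $\phi$ is 2-connected with bounded radius, then $\A(N)\to\A(E)$
is an equivalence of categories with involution. Indeed lifting points
shows that every object is isometric to one in the image, lifting paths
shows that the functor is full, and lifting disks shows that it is
faithful. It therefore induces isomorphisms of $L$-groups.

It follows that if $\phi$ is 2-connected with radius $\gamma\le\delta$,
then each class in $L_n(p;\delta)$ comes, after relaxing, from
$L_n(p\phi;O(\delta))$. Likewise each class in the kernel of
$L_n(p\phi;\delta)\to L_n(p;\delta)$ dies in $L_n(p\phi;O(\delta))$. For
if there were no universal constants, a sequence of rescaled
counterexamples would contradict $(*)$. Consequently {\it Theorem 5 holds
for $N$ and $N\times I$ with the groups of $p$ in place of those of
$p\phi$, whenever $\delta\ge\gamma$.}

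Call $p$ {\it stable\/} if for each $n$ the inverse system
$\{L_n(p;\epsilon)\}$ is isomorphic to a constant one as a pro-group.
Explicitly, $L^c_n(p)\to L_n(p;\epsilon_1)$ is injective for some
$\epsilon_1$, and for each $\epsilon$ there is $\delta$ such that the
image of $L_n(p;\delta)$ in $L_n(p;\epsilon)$ lies in that of $L^c_n(p)$.
Only four values of $n$ are involved.

\proclaim{20. Lemma: dominated maps}
A dominated control map is stable. For a polyhedral stratified system one
can take $\delta=\epsilon/\kappa_1$ for all $\epsilon\le\epsilon_1$, with
$\epsilon_1$ and $\kappa_1$ depending only on $B$.
\endproclaim

\demo{Proof}
For a polyhedral stratified system, \cite{PY, Theorem 1} gives
$\epsilon_2>0$ and $\kappa_1>1$, depending only on $B$ and $m$, such that
the relaxation maps between the groups $L_m^{\epsilon,\delta}(B;p,\Z)$
with $\kappa_1\delta\le\epsilon\le\epsilon_2$ are isomorphisms. The map
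$L_n(p;\delta)\to L_n(p;\kappa_1\delta)$ factors through
$L_m^{\kappa_1\delta,\delta}$, so the common value is $L^c_n(p)$. The
assertion follows, with $\epsilon_1=\epsilon_2/\kappa_1$.

A morphism of control maps over compact metric spaces induces a morphism
of pro-groups, by uniform continuity. Homotopic morphisms induce the same
one. This is \cite{RY, 3.10} when the maps $h_t$ of base spaces have a
common Lipschitz constant. The general case follows by giving the source
the equivalent metric $d(x,y)+\sup_td(h_tx,h_ty)$. So the pro-group of a
dominated map is a retract of a constant pro-group. The corresponding
idempotent is an endomorphism of an ordinary group, and the retract is
isomorphic to its image.
\qed\enddemo

\subhead 21. Exactness\endsubhead

We prove Theorem 1 for every stable $p$. Choose $\delta_1$ so that the
image of $L_*(p;\delta_1)$ in $L_*(p;\epsilon_1)$ lies in $L^c_*(p)$.
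This defines a homomorphism $s\:L_*(p;\delta_1)\to L^c_*(p)$, left
inverse to the natural map. Given $\epsilon$, a class of sufficiently
small radius that is killed by $s$ vanishes in $L_*(p;\epsilon)$.

Let $\epsilon_0$ be a sufficiently small universal multiple of
$\delta_1$, and put $\sigma^c=s\phi_*\sigma_\delta$. By Theorem 5,
$\sigma^c$ is defined on $\epsilon_0$-problems and on normal cobordisms
between $\epsilon_0$-structures. It is independent of the scale, is a
cobordism invariant, is additive, and vanishes on
$\epsilon_0$-equivalences. Reversing a cobordism changes its sign,
because the union of a cobordism with its reverse is normally cobordant
to a product.

Theorem 5 and \S19 also give a positive function
$\omega_0(\epsilon)\le\epsilon$, depending only on $p$, and a universal
constant $C\ge1$, with the following properties.
\roster
\item"(i)" Let $\gamma\le\delta\le\omega_0(\epsilon)$. A
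$\delta$-problem, or a normal cobordism between $\delta$-structures, that
has $\sigma^c=0$ is normally cobordant to an $\epsilon$-equivalence.
\item"(ii)" Let $C\gamma\le\delta\le\epsilon_0$. Every element of
$L^c_{n+1}(p)$ is $\sigma^c$ of a normal cobordism from a given
$(\delta/C)$-structure to a $\delta$-structure.
\endroster
Put $\omega(\epsilon)=\omega_0(\epsilon/C)$. In the polyhedral case Lemma
20 makes $\omega$ linear, and makes it and $\epsilon_0$ depend only on
$B$. Let $\epsilon,\delta,\gamma$ be as in Theorem 1.

By transversality $[N,\partial;G/TOP]$ is the set of normal cobordism
classes of normal maps that are homeomorphisms on the boundary. These are
$\gamma$-problems, so $\sigma^c$ is defined on this set. It vanishes on
$\delta$-structures. Conversely, by (i), a class on which it vanishes
contains a $(\delta/C)$-structure. This is exactness at
$[N,\partial;G/TOP]$.

The bundle data covering a homotopy equivalence are unique up to
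isomorphism, so normal cobordisms between structures can be concatenated.
By (i), two $\delta$-structures are $\epsilon$-$h$-cobordant exactly when
some normal cobordism between them has $\sigma^c=0$. Additivity shows
that this is an equivalence relation.

Let $g$ be a $\delta$-structure and $x\in L^c_{n+1}(p)$. We have just
seen that there is a normal cobordism $W$ from $g$ to a
$(\delta/C)$-structure. Use (ii) to continue it by one with invariant
$x-\sigma^c(W)$. This gives a normal cobordism with invariant $x$ from
$g$ to a $\delta$-structure $g'$. Define $x\cdot[g]=[g']$. By additivity
and the preceding paragraph this is well defined and is an action. Its
orbits are the normal cobordism classes.

Finally $x$ fixes the class of the identity exactly when it is the
invariant of a normal cobordism from the identity to itself. These
cobordisms represent the elements of $[N\times I,\partial;G/TOP]$. This
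proves Theorem 1.

For Corollary 3 we use Quinn's thin h-cobordism theorem,
\cite{Q1, 2.7} in the first case and \cite{Q2, \S1} in the second. Under
these hypotheses it says that, given $n\ge5$ and $\epsilon$, there is
$\epsilon'\le\epsilon$ such that an $\epsilon'$-$h$-cobordism between
$\epsilon'$-structures has a product structure rel boundary of radius
$\epsilon$, provided $\gamma\le\epsilon'$. Replace $\omega(\epsilon)$ by
the minimum of $\omega(\epsilon)$ and $\omega(\epsilon')$. Then
$\delta$-structures joined by a normal cobordism with $\sigma^c=0$ are
$\epsilon'$-$h$-cobordant, so are related by a homeomorphism as in the
corollary. Conversely such a homeomorphism gives an
$O(\epsilon)$-$h$-cobordism, which has $\sigma^c=0$ once $\epsilon_0$ is
decreased by a universal factor. So the two relations agree.

Lastly, a compact ANR $B$ is homotopy equivalent to a finite polyhedron
\cite{We}. By the proof of Lemma 20 their identity maps have the same
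groups $L^c_*$. Over a polyhedron sufficiently small paths are determined
up to small homotopy by their endpoints, so these are the groups
identified with $H_*(B;\L)$ in \cite{PQR, \S5}. This completes the proof
of Corollary 3.

\Refs
\widestnumber\key{BFMW}

\ref\key AM\by D. R. Anderson and H. J. Munkholm\book Boundedly
controlled topology\bookinfo Lecture Notes in Math. 1323\publ Springer
\yr1988\endref

\ref\key BFMW\by J. Bryant, S. Ferry, W. Mio and S. Weinberger\paper
Topology of homology manifolds\jour Ann. of Math.\vol143\yr1996\pages
435--467\endref

\ref\key F\by S. Ferry\paper Epsilon-delta surgery over $\Z$\jour Geom.
Dedicata\vol148\yr2010\pages71--101\endref

\ref\key FP\by S. Ferry and E. K. Pedersen\paper Epsilon surgery theory
\inbook Novikov conjectures, index theorems and rigidity, Vol. 2\publ
Cambridge Univ. Press\yr1995\pages167--226\endref

\ref\key FQ\by M. Freedman and F. Quinn\book Topology of 4-manifolds
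\publ Princeton Univ. Press\yr1990\endref

\ref\key GHMP\by I. Gkeneralis, B. Hughes, V. Metaftsis and S. Prassidis
\paper Stratified rigidity of quasitoric manifolds\paperinfo
arXiv:2612.32349\endref

\ref\key KS\by R. Kirby and L. Siebenmann\book Foundational essays on
topological manifolds, smoothings, and triangulations\publ Princeton
Univ. Press\yr1977\endref

\ref\key PQR\by E. K. Pedersen, F. Quinn and A. Ranicki\paper Controlled
surgery with trivial local fundamental groups\inbook High-dimensional
manifold topology\publ World Scientific\yr2003\pages421--426\endref

\ref\key PY\by E. K. Pedersen and M. Yamasaki\paper Stability in
controlled $L$-theory\jour Geom. Topol. Monogr.\vol9\yr2006\pages67--86
\endref

\ref\key Q1\by F. Quinn\paper Ends of maps, I\jour Ann. of Math.\vol110
\yr1979\pages275--331\endref

\ref\key Q2\by F. Quinn\paper Ends of maps, II\jour Invent. Math.\vol68
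\yr1982\pages353--424\endref

\ref\key R1\by A. Ranicki\paper Additive $L$-theory\jour $K$-Theory\vol3
\yr1989\pages163--195\endref

\ref\key R2\by A. Ranicki\paper An introduction to algebraic surgery
\inbook Surveys on surgery theory, Vol. 2\publ Princeton Univ. Press
\yr2001\pages81--163\endref

\ref\key RY\by A. Ranicki and M. Yamasaki\paper Controlled $L$-theory
\jour Geom. Topol. Monogr.\vol9\yr2006\pages105--153\endref

\ref\key W\by C. T. C. Wall\book Surgery on compact manifolds\bookinfo
2nd edition\publ Amer. Math. Soc.\yr1999\endref

\ref\key We\by J. West\paper Mapping Hilbert cube manifolds to ANR's: a
solution of a conjecture of Borsuk\jour Ann. of Math.\vol106\yr1977
\pages1--18\endref

\ref\key Y\by M. Yamasaki\paper Controlled surgery with good local
fundamental groups\jour RIMS K\^oky\^uroku\vol1449\yr2005\endref

\endRefs
\enddocument
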